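# Domination polynomials are not unimodal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alikhani and Peng conjectured in 2009 that the numbers $d_k$ of $k$-element dominating sets of a graph form a unimodal sequence. We disprove this, and determine where in the sequence, and up to what minimum degree, unimodality can fail. For $n$-vertex graphs without isolated vertices the sequence is known to increase up to $n/2$. We prove that it decreases after $2n/3$, which settles a conjecture of Beaton and Cameron. At every density between $1/2$ and $2/3$, any fixed number of consecutive terms can appear in any order. The minimum degree that forces unimodality is $\frac12\log_2 n+\log_2\log_2 n+O(1)$.

## 1. Introduction

A set $S$ of vertices of a graph $G$ is *dominating* if it meets every closed neighbourhood $N[v]$. Let $d_k$ be the number of dominating sets of size $k$, and let $D(G,x)=\sum_k d_kx^k$. Write $X_G$ for the size of a uniformly random dominating set, and $\operatorname{avd}(G)=\mathbb E X_G$. A *mode* is an index that maximizes $d_k$. Throughout, $n=|V(G)|$ and $\log=\log_2$.

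The central conjecture on domination polynomials, due to Alikhani and Peng [2], states that $(d_k)$ is always unimodal. The best general results towards it are the following.

* The sequence is nondecreasing up to $\lceil n/2\rceil$ [2].
* If $G$ has no isolated vertices, it is nonincreasing from $\lfloor 3n/4\rfloor$ on (Beaton [3]; see also [4]).
* It is unimodal if the minimum degree is at least $2\log n$ (Beaton and Brown [4]). Omar [16] improved this by an additive constant.

The conjecture also holds for large graphs with a universal vertex [18], for threshold graphs [16], and for several other families [4, 8, 11]. The stronger property of log-concavity is known to fail, even for trees [6, 9].

Beaton and Cameron [5] proved that $\operatorname{avd}(G)\le 2n/3$ when $G$ has no isolated vertices. Equality holds exactly for *star-like* graphs, which are obtained by attaching one or two leaves to every vertex of a graph. They conjectured that, for each $n$, a star-like graph also has the largest mode.

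We resolve both conjectures.

**Theorem 1.** *The Alikhani–Peng conjecture is false. Each of the following holds for connected bipartite graphs, and also for connected split graphs.*

*(a) There is an explicit graph for which $(d_k)$ is not unimodal.*

*(b) For every $\alpha\in[\frac12,\frac23]$ and every permutation $\pi$ of $\{0,\dots,m\}$, there are graphs with $n\to\infty$ and indices $k=(\alpha+o(1))n$ such that*
$$d_{k+\pi(0)}<d_{k+\pi(1)}<\dots<d_{k+\pi(m)}.$$

*(c) There are graphs with $n\to\infty$ for which $d_{k+1}-d_k$ changes sign at least $n^{1/2-o(1)}$ times.*

Part (b) is a domination analogue of the theorem of Alavi, Malde, Schwenk and Erdős [1] on independent sets. Its range of $\alpha$ is best possible, by [2] and the next result.

**Theorem 2.** *If $G$ has no isolated vertices, then $d_k>d_{k+1}$ whenever $\lfloor(2n+1)/3\rfloor\le k<n$. For every $n\ge2$, some star-like graph has a mode at $\lfloor(2n+1)/3\rfloor$. Thus the Beaton–Cameron conjecture is true.*

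We also determine, up to an additive constant, the minimum degree that forces unimodality. Put
$$\delta_0(n)=\tfrac12\log n+\log\log n .$$

**Theorem 3.** *There is a constant $C$ such that the following hold for all large $n$.*

*(a) The sequence $(d_k)$ is unimodal for every $n$-vertex graph of minimum degree at least $\delta_0(n)+5$.*

*(b) It is not unimodal for some connected $n$-vertex graph of minimum degree at least $\delta_0(n)-C$.*

Finally, Beaton and Brown [4] asked how far the mode can be from $\operatorname{avd}(G)$. The distance can be linear in $n$, even for bounded degree.

**Theorem 4.** *There are constants $c,C>0$ such that, for all large $n$, some connected $n$-vertex graph $G$ of maximum degree at most $C$ has a non-unimodal sequence $(d_k)$ and satisfies*
$$\mathbb P\big(|X_G-\operatorname{avd}(G)|\le cn\big)\le e^{-cn}.$$
*In particular, every mode differs from $\operatorname{avd}(G)$ by more than $cn$.*

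Our counterexamples encode independent sets as dominating sets, a device familiar from hardness proofs for approximate counting [7, 12]. The encoding adds many free vertices, which smooth the size distribution by binomial noise. We overcome the noise by using sparse graphs whose independent sets fall into several phases, with comparable weights but different mean sizes. No proof relies on computer calculation.

## 2. An explicit counterexample

All our graphs consist of a set $K$ of *core* vertices and some disjoint *gadgets*. A gadget is a nonempty graph $Q$ joined completely to a nonempty subset of $K$, its *base*, and to nothing else. We always require that every singleton $\{v\}\subseteq K$ is the base of some gadget. Given $S\subseteq V(G)$, a gadget is *active* if its base is disjoint from $S$.

**Lemma 5.** *The set $S$ dominates $G$ if and only if $S\cap V(Q)$ dominates $Q$ for every active gadget $Q$. In particular, edges inside $K$ do not affect which sets are dominating.*

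*Proof.* An inactive gadget is dominated from its base, while an active one can only be dominated from within. A core vertex $v\notin S$ is then dominated from an active gadget with base $\{v\}$. ∎

Such irrelevant edges were studied in [15]. We detect non-unimodality as follows.

**Lemma 6.** *Let $\Delta\ge10$. Suppose that each of the events $|X_G-\mu|\le\Delta/5$ and $|X_G-\mu-\Delta|\le\Delta/5$ has probability greater than $1/3$. Then $(d_k)$ is not unimodal.*

*Proof.* Each of the two intervals contains at most $2\Delta/5+1$ integers. The gap between them contains at least $3\Delta/5-1\ge 2\Delta/5+1$ integers and has probability less than $1/3$. So the smallest term in the gap is less than the largest term in each interval. ∎

Let $H$ be a graph with $N$ vertices, and let $I(H,y)=\sum_T y^{|T|}$, summed over its independent sets $T$. Build $G$ with core $V(H)$ as follows. Attach one leaf to each core vertex. Then add $M$ one-vertex gadgets whose bases are edges of $H$, using every edge at least $r$ times.

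With no edges inside the core, $G$ is bipartite, and it is connected if $H$ is. With the core made a clique, $G$ is a connected split graph. Call a dominating set $S$ *proper* if $T=V(H)\setminus S$ is independent in $H$.

**Lemma 7.** *The fraction of dominating sets that are not proper is at most $|E(H)|2^{-r}$. The proper ones have generating polynomial*
$$x^N(1+x)^{N+M}\,I\!\left(H,\frac1{1+x}\right).$$

*Proof.* Fix an edge $uv$ of $H$ and $r$ of its gadgets. A dominating set that avoids $u$ and $v$ contains these $r$ vertices. Adding $u$ and deleting any subset of them gives $2^r$ dominating sets, each of which determines the original set. A union bound over the edges proves the first claim.

If $T$ is independent, the $M$ gadget vertices are unconstrained. A core vertex and its leaf contribute $x$ if the core vertex is in $T$, and $x(1+x)$ otherwise. ∎

**Proof of Theorem 1(a).** Put $t=30$ and $L=4\cdot10^6$. Arrange $2L$ blocks in a cycle. Each odd block consists of $2t$ disjoint copies of $K_2$, and each even block of $t$ disjoint copies of $K_6$. Form $H$ by joining consecutive blocks completely. Then
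$$N=10tL,\qquad |E(H)|=(48t^2+17t)L .$$
Construct $G$ using each edge exactly $r=50$ times. We have $N+M\le2500t^2L$ and $|E(H)|2^{-r}<0.001$.

The independence polynomial of each block takes the value $4^t$ at $1/2$. With $\lambda=4^t-1$, the transfer-matrix formula for a cycle gives
$$I(H,\tfrac12)=I(C_{2L},\lambda)=\sum_{\pm}\Big(\tfrac12\pm\sqrt{\lambda+\tfrac14}\Big)^{2L}\le2\big(2^t+\tfrac12\big)^{2L}\le 2e^{0.004}\,4^{tL}.$$

Consider two families of proper dominating sets: those for which $T$ lies in the odd blocks, and those for which $T$ lies in the even blocks. Each accounts for weight $4^{tL}$ in $I(H,\frac12)$. By Lemma 7, each therefore contains more than $49\%$ of all dominating sets. Their generating polynomials are
$$x^N(1+x)^{N+M-2tL}(3+x)^{2tL}\quad\text{and}\quad x^N(1+x)^{N+M-tL}(7+x)^{tL}.$$

In each family, the size is $N$ plus a sum of $N+M$ independent Bernoulli variables, so its variance is at most $625t^2L$. The two means differ by
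$$\Delta=2tL\big(\tfrac12-\tfrac14\big)-tL\big(\tfrac12-\tfrac18\big)=tL/8 .$$
By Chebyshev's inequality, within either family the size deviates from its mean by more than $\Delta/5$ with probability at most $10^6/L=1/4$. Since $0.49\cdot\frac34>\frac13$, Lemma 6 applies. ∎

This graph has about $9\cdot10^{12}$ vertices. The parameters were chosen for ease of checking.

## 3. Arbitrary patterns

Replacing the cycle of blocks by a path gives many phases, whose weights can be prescribed. Let $L$ be large, put $t=\lceil\log^2L\rceil$, and let $a,b\ge Lt^8$ be integers. For $0\le j\le L$, let $Y_j$ be the sum of independent $\operatorname{Bin}(a+j,\frac13)$ and $\operatorname{Bin}(b-j,\frac12)$ variables. Thus
$$\mathbb EY_j=a/3+b/2-j/6 .$$

**Proposition 8.** *For every probability vector $(p_0,\dots,p_L)$ there is a connected graph $G$, bipartite or split as desired, with the following properties. It has $2a+b+g$ vertices, where $g=O(Lt^3)$. The law of $X_G-a-g$ is within total variation distance $O(2^{-t/2})$ of $\sum_jp_j\operatorname{Law}(Y_j)$.*

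*Proof.* Put $w_j=1+\lfloor2^{t-2}p_j\rfloor$ and $W=\sum_j w_j$. Then $3w_j<2^t$ and $W<2^t$. The distribution $(w_j/W)$ is within distance $O(L2^{-t})$ of $(p_j)$.

Say that a polynomial $P$ *approximates* $P^*$ *with error* $\varepsilon$ if $0\le P\le P^*$ coefficientwise and $P(\frac12)\ge(1-\varepsilon)P^*(\frac12)$. Errors add under products and do not increase under sums.

For $0\le i<t$, let $B_i$ consist of $i$ disjoint copies of $K_{t,t}$ and $(t-i)t$ isolated vertices. For $1\le w<2^t$, let $B(w)$ be the join of those $B_i$ for which $2^i$ occurs in the binary expansion of $w$. Since $I(K_{t,t},y)=2(1+y)^t-1$, both $I(B(w),y)$ and $I(B(w),y)-1$ approximate $w(1+y)^{t^2}$ with error $\varepsilon=O(t(2/3)^t)$.

For $1\le i\le L$ define blocks
$$F_{2i-1}=B(2w_i)\sqcup K_1,\qquad F_{2i}=B(3w_{i-1}).$$
The generating polynomials of their nonempty independent sets approximate $2w_i(1+y)^{t^2+1}$ and $3w_{i-1}(1+y)^{t^2}$ with error $\varepsilon$. At $y=\frac12$ the latter equal $\Lambda w_i$ and $\Lambda w_{i-1}$, where $\Lambda=3(3/2)^{t^2}$. Form $H$ by joining consecutive blocks in the sequence $F_1,\dots,F_{2L}$ completely.

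An independent set of $H$ meets at most one block of each pair $(F_{2i-1},F_{2i})$. If it meets every pair, then for some $0\le j\le L$ it uses the odd block in the first $j$ pairs and the even block in the rest. Put $\Pi=w_1\cdots w_{L-1}$. For a given $j$, the generating polynomial of these sets approximates
$$3^L\,\Pi\, w_j\,(2/3)^j(1+y)^{Lt^2+j}\tag{1}$$
with error $L\varepsilon$. The value of (1) at $\frac12$ is $\Lambda^L\Pi w_j$.

Now consider the independent sets that miss exactly $e\ge1$ specified pairs. The other pairs form at most $e+1$ intervals. By the same calculation, an interval $[u,v]$ has weight at most $\Lambda^{v-u+1}w_u\cdots w_{v-1}W$ at $y=\frac12$. So these sets have weight at most $\Lambda^{L-e}\Pi W^{e+1}$. Relative to $\Lambda^L\Pi W$, the total weight of all sets that miss some pair is therefore at most
$$(1+W/\Lambda)^L-1=O(2^{-t}).$$

The graph $H$ has $N=O(Lt^3)$ vertices and $O(Lt^6)$ edges. Put $g=N-Lt^2$, and apply Lemma 7 with $r=t$ and $M=b-g\ge t|E(H)|$. Add $a-Lt^2$ further core vertices, each with one leaf. Each multiplies the domination polynomial by $x(2+x)$. In the bipartite case, join each of them to one old core vertex. In the split case, put them in the clique.

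The resulting graph has $2a+b+g$ vertices. The term (1) becomes a multiple of
$$x^{a+g}(2+x)^{a+j}(1+x)^{b-j}$$
with total mass proportional to $w_j$. The substitution in Lemma 7 sends $y^i$ to a polynomial with nonnegative coefficients and mass proportional to $2^{-i}$. Hence relative errors at $y=\frac12$ become total variation errors. All the errors above are $O(2^{-t/2})$. ∎

Note that $2^{-t/2}$ tends to zero faster than every power of $1/L$.

**Proof of Theorem 1(c).** Take $a=b=Lt^8$ and $\ell=\lceil t^5\sqrt L\rceil$. Let $(p_j)$ be uniform on the multiples of $\ell$ in $[0,L]$. The corresponding means are $\ell/6$ apart. By Hoeffding's inequality [14], each $Y_j$ lies within $\ell/30$ of its mean with probability $1-e^{-\Omega(t^2)}$.

So each of these windows, shifted by $a+g$, contains a value of $X_G$ of probability at least $n^{-2}$. The values between the windows have probability $o(n^{-2})$. There are at least $L/\ell=n^{1/2-o(1)}$ windows. ∎

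**Proof of Theorem 1(b).** Let $L\to\infty$, and choose $a,b\ge Lt^8$ with
$$a+b\sim L^{3/2},\qquad \frac{4a/3+b/2}{2a+b}\to\alpha .$$
Put $\sigma^2=\operatorname{Var}Y_0=\Theta(L^{3/2})$ and $k_0=\lfloor a/3+b/2-L/12\rfloor$. For fixed real $z$, let $P_z$ be the mass function of $Y=Y_{\lfloor L/2+6z\sigma\rfloor}$. Then $k_0-\mathbb EY=z\sigma+O(1)$ and $\operatorname{Var}Y\sim\sigma^2$.

Let $\nabla$ be the forward difference operator and $\varphi$ the standard normal density. For every fixed $q$,
$$\sigma^{q+1}\nabla^qP_z(k_0)=\frac{\sigma^{q+1}}{2\pi}\int_{-\pi}^{\pi}(e^{-i\theta}-1)^q\,\mathbb Ee^{i\theta(Y-k_0)}\,d\theta\ \longrightarrow\ \varphi^{(q)}(z).\tag{2}$$
To see this, substitute $\theta=u/\sigma$ and use the central limit theorem. Dominated convergence applies because every sum $Y$ of independent Bernoulli variables satisfies $|\mathbb Ee^{i\theta Y}|\le\exp(-2\theta^2\operatorname{Var}Y/\pi^2)$ on this range.

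The vectors $(\varphi'(z),\dots,\varphi^{(m)}(z))$, $z\in\mathbb R$, do not all lie in a closed half-space bounded by a hyperplane through $0$. Indeed, a nontrivial linear combination of these derivatives is not identically zero and has integral zero, so it takes both signs. Hence finitely many of the vectors have $0$ in the interior of their convex hull. By (2), for large $L$ the convex hull of the corresponding vectors $(\sigma^{q+1}\nabla^qP_z(k_0))_{q=1}^m$ contains a fixed ball about $0$.

Let $f$ be the inverse of the given permutation. The vector $(\sigma^{q-m-1}\nabla^qf(0))_{q=1}^m$ tends to $0$. So some mixture $P$ of the $P_z$ satisfies $\nabla^qP(k_0)=\sigma^{-m-2}\nabla^qf(0)$ for $1\le q\le m$. Equivalently,
$$P(k_0+s)=\text{constant}+\sigma^{-m-2}f(s)\qquad(0\le s\le m).$$
Proposition 8 realizes this mixture with error $o(\sigma^{-m-2})$. Take $k=k_0+a+g$. ∎

## 4. The sequence decreases after $2n/3$

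We use the critical-vertex viewpoint of [5]. The injections in [5] change the size of a set. Here we need an exchange that preserves size, together with an induction over a larger class.

A *marked graph* is a graph with a set of marked vertices that includes all isolated vertices. A set $S$ is *feasible* if it dominates every unmarked vertex. Let $f_j$ count the feasible sets whose complement has size $j$, and put $F(y)=\sum_j f_jy^j$. If there are $n$ vertices, of which $r$ are isolated, the *weight* is $\nu=n+r/2$. Adding an isolated vertex multiplies $F$ by $1+y$ and adds $3/2$ to the weight.

**Proposition 9.** *If $j\ge-1$ and $\nu\ge3j+2$, then $f_j<f_{j+1}$.*

With no marked vertices and $j=n-k-1$, this is the first assertion of Theorem 2.

We first normalize the marks without changing the feasible sets. In each unmarked $K_2$ component, mark one vertex. In the proof of Proposition 9, a *leaf* means an unmarked vertex of degree one, and a *stem* is the neighbour of a leaf. Mark all stems. A *star* is a stem together with its leaves. Let $R$ be the set of non-isolated vertices that lie in no star.

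Let $S$ be feasible. A vertex $v\in S$ is *critical* if $S-v$ is infeasible, and $\operatorname{cr}(S)$ is the number of critical vertices. Call $v\in S$ *solitary* if the set of unmarked vertices not dominated by $S-v$ is exactly $\{v\}$. A solitary vertex is unmarked and has no neighbour in $S$. If a stem is outside $S$, all its leaves are solitary. Define
$$W(S)=\{v\in R\cap S: v\text{ is solitary}\},$$
$$Z(S)=\{z\in R\setminus S: z\text{ is marked or }|N(z)\cap S|\ge2\}.$$
Every $v\in W(S)$ has degree at least two, and each of its neighbours is a stem or lies in $Z(S)$.

**Lemma 10.** *Summed over the feasible sets of any fixed size, $\sum_S|W(S)|\le\sum_S|Z(S)|$.*

*Proof.* Fix $(S,v)$ with $v\in W(S)$. A *partner* is a solitary vertex $v'\ne v$ that has a common neighbour with $v$. Let $C(v')$ be the set of unmarked $z$ with $N[z]\cap S=\{v,v'\}$. Its elements are common neighbours of $v$ and $v'$, and they lie in $Z(S)$.

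For each partner with $|C(v')|\le2$, fix a two-element set $P\subseteq N(v)$ that contains $C(v')$ and contains a neighbour of $v'$. The *exchange*
$$S'=(S\setminus\{v,v'\})\cup P$$
gives a feasible set of the same size, with $v\in Z(S')$. The pair $(S',v)$ arises from at most one exchange. Indeed, it determines $P=N(v)\cap S'$, and hence $S-v'=(S'\setminus P)\cup\{v\}$. Then $v'$ is the only unmarked vertex that this set fails to dominate.

Give one unit of charge to each pair $(S',z)$ with $z\in Z(S')$, and move it by two rules.

1. If $z$ has neighbours in $W(S')$, divide $2/3$ equally among the pairs $(S',v)$ with $v\in W(S')\cap N(z)$.
2. If $(S',z)$ arises from an exchange at $(S,z)$, send all the remaining charge to $(S,z)$.

It suffices to show that every $(S,v)$ with $v\in W(S)$ receives at least $1$.

If some partner has $|C(v')|\ge3$, each vertex of $C(v')$ sends at least $1/3$ by the first rule, and we are done. Otherwise, let $c$ be the number of partners. The second rule supplies at least $c/3$. There are three cases.

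* At least two neighbours of $v$ are not stems. Each has at most $c+1$ neighbours in $W(S)$. The total received is at least $\frac c3+\frac4{3(c+1)}\ge1$.
* Exactly one neighbour is not a stem. Then some partner is a leaf, so $c\ge1$ and this neighbour has at most $c$ neighbours in $W(S)$. The total is at least $\frac c3+\frac2{3c}\ge1$, since $c$ is an integer.
* All neighbours are stems. Then $c\ge1$. After an exchange, $v$ has no neighbour in $W(S')$, so $(S',v)$ sends a full unit. ∎

**Proof of Proposition 9.** The case $j=-1$ is trivial. Take a counterexample with the fewest edges, and then with the least $j$. Thus $j\ge0$, $f_j>0$ and $f_{j+1}\le f_j$.

*Step 1: reductions.* Let $s$ be a stem with $\ell$ leaves. Splitting according to whether $s\in S$ gives
$$F=(1+y)^\ell A+yB.\tag{3}$$
Here $B$ is the polynomial of the marked graph obtained by deleting the star of $s$. The polynomial $A$ is obtained by also marking the remaining neighbours of $s$. Both marked graphs have fewer edges and weight at least $\nu-\ell-1$. Their coefficients satisfy $B_i\le A_i$.

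If $\ell=2$, apply the proposition to $(1+y)^2A$ at $j$ and to $B$ at $j-1$. This gives $f_j<f_{j+1}$, a contradiction.

If $\ell\ge3$ and $\nu\ge3j+3$, write
$$F=\big[(1+y)^{\ell-1}A+yB\big]+y(1+y)^{\ell-1}A.$$
The bracket is the polynomial of the graph with one leaf deleted, so the proposition applies to it at $j$. It also applies to $(1+y)^{\ell-1}A$ at $j-1$. This is again a contradiction.

Hence no stem has exactly two leaves, and $\nu\le3j+5/2$ if some stem has three or more.

*Step 2: counting critical vertices.* Let $S$ be uniform among the feasible sets whose complement $T$ has size $j$. Double counting gives $(j+1)f_{j+1}=f_j\,(n-j-\mathbb E\operatorname{cr}(S))$. Therefore
$$n\le2j+1+\mathbb E\operatorname{cr}(S).\tag{4}$$

Let $u$ be the number of isolated vertices in $T$. For a stem $s$ with $\ell$ leaves, put
$$\xi_s=\begin{cases}\ell-1&\text{if }s\in T,\\ 1-i&\text{if $T$ contains exactly $i\ge1$ leaves of $s$},\\ 0&\text{otherwise.}\end{cases}$$
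If the star of $s$ meets $T$, then $\xi_s$ is its number of critical vertices minus its number of vertices in $T$. Every critical vertex outside such stars either lies in $W(S)$, or is the unique neighbour in $S$ of some vertex of $(T\cap R)\setminus Z(S)$. Hence
$$\operatorname{cr}(S)\le j-u+|W(S)|-|Z(S)|+\sum_s\xi_s .$$
Put $\Xi=\sum_s\mathbb E\xi_s$. Lemma 10 and (4) give
$$n\le3j+1-\mathbb Eu+\Xi.\tag{5}$$

The isolated vertices are unconstrained, and $\binom r{u+1}=\binom ru\frac{r-u}{u+1}$. By Jensen's inequality,
$$1\ge\frac{f_{j+1}}{f_j}\ge\mathbb E\,\frac{r-u}{u+1}\ge\frac{r+1}{\mathbb Eu+1}-1.$$
So $\mathbb Eu\ge(r-1)/2$, and (5) yields
$$\nu\le3j+\tfrac32+\Xi.\tag{6}$$

*Step 3: large stars.* A stem with one leaf has $\xi_s=0$. By (6) and Step 1, some stem therefore has $\ell\ge3$ leaves. Thus $4\le n\le3j+2$ and $j\ge1$.

Consider any such stem. The polynomial $A$ in (3) counts a family closed under taking subsets, on at most $3j-2$ points. So $iA_i\le(3j-1-i)A_{i-1}$ for $1\le i<j$, and therefore
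$$A_{j-2}\ge\frac{j-1}{2j}B_{j-1},\qquad A_{j-3}\ge\frac{(j-1)(j-2)}{2j(2j+1)}B_{j-1}.$$
Here coefficients with negative index are zero. It follows that
$$\begin{aligned}
f_j\,\mathbb E\xi_s&\le(\ell-1)B_{j-1}-\tbinom\ell2A_{j-2}-2\tbinom\ell3A_{j-3}\\
&\le(\ell-1)\big(B_{j-1}-\tfrac32A_{j-2}-A_{j-3}\big)\le(\ell-1)\frac{13j-1}{4j(2j+1)}B_{j-1}.
\end{aligned}$$
Since $\binom\ell2\ge\frac34(\ell+1)$, we also have
$$f_j\ge B_{j-1}+\ell A_{j-1}+\tbinom\ell2A_{j-2}\ge(\ell+1)\frac{11j-3}{8j}B_{j-1}.$$
Combining the two bounds,
$$\mathbb E\xi_s\le\frac{8(\ell-1)}{\ell+1}\cdot\frac{13j-1}{4(2j+1)(11j-3)}\le\frac{\ell+1}{6j+2}.$$
The last step uses $8(\ell-1)\le(\ell+1)^2$ and
$$4(2j+1)(11j-3)-(13j-1)(6j+2)=10(j^2-1)\ge0 .$$

The stars are disjoint, so $\Xi\le(n-r)/(6j+2)$. If $r=0$, then $\Xi<1$, and (5) gives $\nu<3j+2$. If $r\ge1$, then $n-r\le\nu-\frac32$, and (6) gives
$$\nu-\tfrac32\le3j\cdot\frac{6j+2}{6j+1}<3j+\tfrac12 .$$
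Both cases contradict $\nu\ge3j+2$. ∎

**Proof of Theorem 2.** It remains to attain the bound. Write $n=2a+3b$ with $a\in\{0,1,2\}$ and $b\ge0$. By Lemma 5, some star-like graph has domination polynomial $x^{a+2b}(2+x)^a(x^{-1}+3+x)^b$.

The coefficients $c_i$ of the last factor are symmetric and unimodal about $0$. For $a=0,1,2$, the coefficient $d_{a+2b+i}$ equals, respectively,
$$c_i,\qquad 2c_i+c_{i-1},\qquad 4c_i+4c_{i-1}+c_{i-2}.$$
These are nondecreasing up to $i=0$, $0$ and $1$, respectively. In each case the corresponding index is $\lfloor(2n+1)/3\rfloor$, and the sequence decreases afterwards by Proposition 9. ∎

## 5. Large minimum degree forces unimodality

Let $n$ be large, and let $G$ have minimum degree at least $\delta=\delta_0(n)+5$. No vertices are marked. Let $\mathbb P_p$ be the law of a random set $S$ containing each vertex independently with probability $p$. Let $\phi_p$ be the probability that $S$ dominates, and let $\mu_p$ be the law of $S$ conditioned on dominating.

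We use Harris's inequality [13]: under $\mathbb P_p$, increasing functions of $S$ are nonnegatively correlated.

**Lemma 11.** *If $\frac12-\frac2{\sqrt n}\le p\le\frac34$, then $\mu_p\big(\operatorname{cr}(S)>\frac12\sqrt n\big)\le n^{-2}$.*

*Proof.* We have $(1-p)^{\delta+1}\le(1+o(1))2^{-\delta-1}$. By Harris's inequality,
$$\phi_p\ge\big(1-(1-p)^{\delta+1}\big)^n\ge\exp(-n2^{-\delta})=\exp\Big(-\frac{\sqrt n}{32\log n}\Big).$$

Put $w=4\log n$. Let $\operatorname{cr}'(S)$ count the vertices $v$ such that $N[z]\cap S=\{v\}$ for some $z$ with $|N[z]|\le w$. If $S$ is dominating and $\operatorname{cr}'(S)\ne\operatorname{cr}(S)$, then some closed neighbourhood with more than $w$ vertices contains at most one element of $S$. The latter event is decreasing. Its $\mu_p$-probability is therefore at most its $\mathbb P_p$-probability, which is at most
$$n(w+2)(1-p)^{w-1}\le n^{-3+o(1)}.$$

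To bound $\operatorname{cr}'$ we use the coding argument of Paturi, Pudlák and Zane [17]. Process the vertices in a uniformly random order. Call $v$ *forced* if all other vertices of some closed neighbourhood containing $v$ have already been rejected. Accept each forced vertex, and accept each other vertex independently with probability $p$.

For a given order, a dominating set $S$ is produced with probability $\mathbb P_p(S)p^{-b}$, where $b$ is the number of forced vertices in the run that produces $S$. Each vertex counted by $\operatorname{cr}'(S)$ comes last in its witnessing neighbourhood with probability at least $1/w$, and it is then forced. Jensen's inequality gives
$$\sum_{S\text{ dominating}}\mathbb P_p(S)\,p^{-\operatorname{cr}'(S)/w}\le1 .$$
Since $\ln(4/3)>1/4$, it follows that
$$\mu_p\big(\operatorname{cr}'(S)>\tfrac12\sqrt n\big)\le\exp\Big(\frac{\sqrt n}{\log n}\Big(\frac1{32}-\frac{\ln(4/3)}8\Big)\Big)=o(n^{-2}).\qquad∎$$

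**Proof of Theorem 3(a).** Fix an integer $k$ with $n/2\le k\le3n/4$, and put $p=k/n-2/\sqrt n$. We first transfer Lemma 11 to dominating sets of size $k$.

For each vertex $v$,
$$p\,\mu_p(v\notin S)=(1-p)\,\mu_p(v\in S\text{ and $v$ is not critical}).$$
Summing over $v$ and using Lemma 11 gives
$$\mathbb E_{\mu_p}|S|-pn=(1-p)\,\mathbb E_{\mu_p}\operatorname{cr}(S)\le\tfrac12\sqrt n .$$
By Harris's inequality, $\mathbb E_{\mu_p}(pn-|S|)_+\le\mathbb E_p(pn-|S|)_+\le\frac12\sqrt n$. Adding the two bounds gives $\mathbb E_{\mu_p}(|S|-pn)_+\le\sqrt n$. By Markov's inequality, $\mu_p(|S|\le k)\ge\frac12$.

The ratio $d_i/\binom ni$ is nondecreasing in $i$, because supersets of dominating sets dominate. Hence
$$d_k\Big/\binom nk\ge\mathbb P_p(S\text{ dominates and }|S|\le k)\ge\phi_p/2 .$$
Consequently $\mu_p(|S|=k)\ge\frac12\mathbb P_p(|S|=k)=\Omega(n^{-1/2})$, by Stirling's formula.

Now let $S$ be a uniformly random dominating set of size $k$. By Lemma 11, $\operatorname{cr}(S)>\frac12\sqrt n$ with probability $O(n^{-3/2})$. So $\mathbb E[\operatorname{cr}(S)^2]\le n/4+O(\sqrt n)$. The number $U=k-\operatorname{cr}(S)$ of removable vertices therefore satisfies $\operatorname{Var}U\le\mathbb EU$. Double counting gives
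$$(n-k+1)\,d_{k-1}=d_k\,\mathbb EU,$$
$$(n-k+1)(n-k+2)\,d_{k-2}\le d_k\,\mathbb E[U(U-1)]\le d_k(\mathbb EU)^2 .$$
Thus $d_{k-2}d_k\le d_{k-1}^2$.

The sequence is therefore positive and log-concave from $\lceil n/2\rceil$ to $\lfloor3n/4\rfloor$. It is nondecreasing before this range by [2], and decreasing after it by Theorem 2. Hence it is unimodal. ∎

## 6. Counterexamples with large minimum degree

We prove Theorems 3(b) and 4 with one construction. Its two phases come from a random bipartite graph, as in the work of Dyer, Frieze and Jerrum [10] on independent sets.

### The two phases

Let $\mathsf H(s)=-s\ln s-(1-s)\ln(1-s)$. For $s,t\in[0,1]$ and $h\in[0,3]$, put
$$\Psi_h(s,t)=2\mathsf H(s)+\mathsf H(t)-2hs .$$
On the set $st=0$, its maximum is $M(h)=\max\{\ln2,\ 2\ln(1+e^{-h})\}$. Put $h_0=\ln(1+\sqrt2)$ and $s_h=1/(1+e^h)$. The only maximizers on that set are $(0,\frac12)$ when $h\ge h_0$, and $(s_h,0)$ when $h\le h_0$.

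**Lemma 12.** *For every $\varepsilon>0$ there are $J,\zeta>0$ with the following property. If*
$$\Psi_h(s,t)-2Jst\ge M(h)-\zeta,\tag{7}$$
*then $Jst\le\varepsilon$, and one of the following holds:*

*(i) $h\ge h_0-\varepsilon$, $\ s\le\varepsilon$ and $|t-\frac12|\le\varepsilon$;*

*(ii) $h\le h_0+\varepsilon$, $\ t\le\varepsilon$ and $|s-s_h|\le\varepsilon$.*

*Proof.* Otherwise there is a sequence of counterexamples with $J\to\infty$ and $\zeta\to0$, along which $(h,s,t)$ converges. Since $\Psi$ is bounded, the limit has $st=0$. By (7), the limit is one of the maximizers above, and $2Jst\le\Psi_h(s,t)-M(h)+\zeta\to0$. So the conclusion eventually holds along the sequence, a contradiction. ∎

Fix a small absolute constant $\varepsilon$, and the corresponding $J$ and $\zeta$. Let $w$ be a large odd integer, and let
$$n\ge C_1\,4^w/w^2,\tag{8}$$
where $C_1\ge1$ is a large constant. In the construction, $o(1)$ refers to $w\to\infty$, uniformly in $n$. Implied constants do not depend on $C_1$.

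### The gadget

Let $Q$ be the graph on $\mathbb Z_{2w}$ in which distinct vertices are adjacent if their cyclic distance is at most $(w-1)/2$. Its closed neighbourhoods are the intervals of length $w$. A nonempty set fails to dominate exactly when one of its elements is followed by $w$ non-elements. There is at most one such element, so
$$D(Q,x)=(1+x)^{2w}-2wx(1+x)^{w-1}-1 .$$
Define $\beta$ and $\kappa$ by $D(Q,1)=4^we^{-\beta}$ and $\operatorname{avd}(Q)=w+\kappa\beta$. The formula gives
$$\beta\sim w2^{-w},\qquad\kappa\sim w/2 .$$

### The graph

Let $N=\lfloor c_1n2^{-w}\rfloor$ for a small constant $c_1>0$. By (8), $N\to\infty$ with $w$. Take disjoint core sets $A$ and $B$ with $|A|=2N$ and $|B|=N$. For $T\subseteq A\cup B$, write
$$s=|T\cap A|/(2N),\qquad t=|T\cap B|/N .$$

Put $d=\lceil J/\beta\rceil$, and choose independent uniformly random two-to-one maps $f_1,\dots,f_d:A\to B$. For each $v\in A$ and each $i$, add a copy of $Q$ with base $\{v,f_i(v)\}$.

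For fixed $T$, the number of these gadgets with base inside $T$ has mean $2Ndst$. It is a sum of $d$ independent hypergeometric variables, each involving at most $2N$ draws. Hoeffding's exponential moment bound also holds for sampling without replacement [14]. So a deviation of more than $2N\sqrt d$ has probability at most $2e^{-4N}$. There are only $8^N$ sets $T$, so we may fix maps for which no such deviation occurs.

Next add one copy of $Q$ with base $\{v\}$ for each $v\in A\cup B$. Add $m$ further copies with singleton bases, assigned to the vertices of $A$ in cyclic order. The integer $m$, with $0\le m\le\lceil4N/\beta\rceil$, is chosen below. Put $h=\beta m/(2N)$.

So far we have used $O(Nw/\beta)=O(N2^w)$ vertices, which is at most $n/2$ if $c_1$ is small. Partition the remaining vertices into cliques with sizes between $w+1$ and $2w+1$. Regard each clique as one new core vertex with one gadget. Finally, add a path through all core vertices. By Lemma 5, this does not change the dominating sets.

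The resulting graph $G$ is connected and has $n$ vertices. Its minimum degree is at least $w$, and its maximum degree is $O(2^w)$.

### The size distribution

Let $S$ be a uniformly random dominating set, and put $T=(A\cup B)\setminus S$. Let $e(T)$ be the number of active copies of $Q$. Since $\beta\sqrt d=o(1)$, we have, uniformly in $T$ and $m$,
$$\mathcal E(T):=\beta e(T)/N=2hs+2Jst+o(1).\tag{9}$$
By Lemma 5, the probability of $T$ is proportional to $e^{-N\mathcal E(T)}$.

There are $O(N^2)$ possible pairs $(s,t)$. The sets with a given pair have total weight
$$\exp\big(N(\Psi_h(s,t)-2Jst+o(1))\big).$$
In particular, the normalizing sum is at least $\exp(N(M(h)-o(1)))$. Hence (7) holds with probability at least $1-e^{-\zeta N/2}$. When it holds, we say that $T$ has type (i) or type (ii) according to Lemma 12. Type (i) has $s<t$, and type (ii) has $s>t$.

For $m=0$, only type (ii) is possible. For the largest $m$ we have $h\ge2$, so only type (i) is possible. Increasing $m$ by one multiplies each weight by $1$ or $e^{-\beta}$, and so changes $\mathbb P(s>t)$ by $o(1)$. We can therefore fix $m$ so that both types have probability at least $0.49$. This forces $|h-h_0|\le\varepsilon$.

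Put $E_0=2h_0s_{h_0}>0$. By (9), $\mathcal E(T)$ is within $O(\varepsilon)+o(1)$ of $0$ in type (i), and of $E_0$ in type (ii), with an absolute implied constant. For some $\mu$ independent of $T$,
$$\mathbb E(X_G\mid T)=\mu-|T|+\kappa N\mathcal E(T).$$
Put $\Delta=\kappa NE_0=\Theta(wn2^{-w})$, and note that $|T|\le3N=o(\Delta)$. Since $\varepsilon$ is small and $w$ is large, the conditional mean is within $\Delta/20$ of $\mu$ in type (i), and within $\Delta/20$ of $\mu+\Delta$ in type (ii).

Given $T$, the intersections of $S$ with the copies of $Q$ and with the added cliques are independent. Each is a uniformly random subset, possibly conditioned on an event of probability at least $\frac12$. So $\operatorname{Var}(X_G\mid T)\le n/2$. By Chebyshev's inequality and (8),
$$\mathbb P\Big(|X_G-\mathbb E(X_G\mid T)|>\frac\Delta{20}\ \Big|\ T\Big)\le\frac{200n}{\Delta^2}=O\Big(\frac{4^w}{w^2n}\Big)\le\frac1{10},\tag{10}$$
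provided that $C_1$ is large. Thus $X_G$ lies within $\Delta/10$ of $\mu$ with probability at least $0.44$, and likewise for $\mu+\Delta$. By Lemma 6, the sequence $(d_k)$ is not unimodal.

**Proof of Theorem 3(b).** Take an odd $w$ with $\delta_0(n)-C\le w\le\delta_0(n)-C+2$. For large $n$ we have $w\ge\frac12\log n$, and so $4^w/w^2\le4^{3-C}n$. Thus (8) holds if $C$ is a large enough constant. ∎

**Proof of Theorem 4.** Fix one sufficiently large odd $w$, and let $n\to\infty$. The degrees are bounded, and $N$ and $\Delta$ are both $\Theta(n)$. The independent summands in (10) are now bounded, so Hoeffding's inequality improves (10) to $e^{-\Omega(n)}$.

Hence, with probability $1-e^{-\Omega(n)}$, the variable $X_G$ lies within $\Delta/10$ of $\mu$ or of $\mu+\Delta$. Each alternative has probability at least $0.48$. It follows that $|\operatorname{avd}(G)-\mu-\Delta/2|\le\Delta/5$, and therefore
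$$\mathbb P\big(|X_G-\operatorname{avd}(G)|\le\Delta/6\big)\le e^{-\Omega(n)}.$$
A mode has probability at least $1/(n+1)$, so it lies outside this interval. ∎

All our counterexamples contain many cycles. We do not know whether the domination polynomial of every tree is unimodal, nor the order of a smallest counterexample.
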